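\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{IntroRem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\CC}{\mathbb C}
\newcommand{\mS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\sE}{\mathcal E}
\newcommand{\sT}{\mathcal T}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MZ}{\mathrm M\mathbb Z}
\newcommand{\HZ}{\mathrm H\mathbb Z}
\newcommand{\s}{\mathsf s}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\RB}{Re}
\DeclareMathOperator{\Ext}{Ext}
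\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\title{The slice tower and the canonical Adams-Novikov resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Levine's theorem that, over an algebraically closed
field of characteristic zero, the weight zero slice spectral sequence of the
motivic sphere is a reindexed Adams-Novikov spectral sequence. The five lemma
identifies the exact couple of the realized slice tower with one that can be
read off from the canonical $\MU$-resolution of the sphere. The argument takes
place in triangulated categories and needs neither cosimplicial spectra nor a
d\'ecalage theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's slice tower \cite{VoevSlice} filters the motivic sphere spectrum
$\mS_k\in\SH(k)$ by its effective covers $f_p\mS_k$. He conjectured that the
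layers $\s_p\mS_k$ are governed by the $E_2$-term of the Adams-Novikov spectral
sequence for the classical sphere $\mS$; proofs may be found in
\cite{LevineComp, RSO}. For $k$ algebraically closed of characteristic zero,
Levine \cite{LevineAN} showed that the differentials correspond as well. The
purpose of this paper is to give a simpler proof of his result.

We write $T=\mathbb P^1$ and
$\pi_{a,b}\sE=[\Sigma^{a-2b}\Sigma_T^b\mS_k,\sE]$. This group is also the value
on $\Spec k$ of the corresponding homotopy sheaf.

\begin{IntroThm}[Levine]\label{thm:Main}
Let $k$ be an algebraically closed field of characteristic zero, and let
\begin{align*}
E_1^{p,q}(AH)&=\pi_{-p-q,0}(\s_p\mS_k)\Longrightarrow\pi_{-p-q,0}\mS_k,\\
E_2^{s,t}(AN)&=\Ext^{s,t}_{\MU_*\MU}(\MU_*,\MU_*)\Longrightarrow\pi_{t-s}\mS
\end{align*}
be the slice (or Atiyah-Hirzebruch) and Adams-Novikov spectral sequences. There
are isomorphisms $\gamma_1^{p,q}:E_1^{p,q}(AH)\to E_2^{3p+q,2p}(AN)$ that
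induce, for every $r\ge1$, an isomorphism of complexes
\[
\gamma_r:\Bigl(\bigoplus_{p,q}E_r^{p,q}(AH),d_r\Bigr)\to
\Bigl(\bigoplus_{p,q}E_{2r+1}^{3p+q,2p}(AN),d_{2r+1}\Bigr).
\]
\end{IntroThm}

The version at a prime follows by localization.

\begin{IntroThm}[Levine]\label{thm:Local}
Let $\BP$ be the Brown-Peterson spectrum at a prime $\ell$.
Theorem~\ref{thm:Main} remains true with $E(AH)$ replaced by
$E(AH)\otimes\ZZ_{(\ell)}$ and $E(AN)$ replaced by
\[
E_2^{s,t}(AN)_\ell=\Ext^{s,t}_{\BP_*\BP}(\BP_*,\BP_*)\Longrightarrow
\pi_{t-s}\mS\otimes\ZZ_{(\ell)}.
\]
\end{IntroThm}

Here is the idea. Let $F_\bullet$ be the Betti realization of the slice tower
and let $\ldots\to J^2\to J^1\to J^0=\mS$ be the canonical $\MU$-resolution. We
show that, for $s=2p-n$,
\[
\pi_nF_p\cong\pi_nJ^{s-1},\qquad
\pi_n(F_p/F_{p+1})\cong\pi_n(J^{s-1}/J^{s+2}).
\]
These isomorphisms come from maps of distinguished triangles, so they respect
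the boundary maps automatically. The last group is $E_2^{s,2p}(AN)$, because the
Adams-Novikov $E_1$-term vanishes in odd internal degree.

The proof in \cite{LevineAN} works with the cosimplicial spectrum
$\MGL^{\wedge *+1}$. It extends the slice tower and Betti realization to model
categories of diagrams, rewrites partial totalizations as limits over punctured
cubes, and proves an analog for cosimplicial spectra of Deligne's d\'ecalage
theorem \cite{HodgeII}. It also appeals to theorems on the connectivity of the
realized slice tower and on the convergence of the slice tower. We need none of
these steps. The motivic results that we do quote, chiefly the computation of
the slices of $\MGL$, already underlie Levine's proof.

D\'ecalage has since been developed for general filtered objects by Antieau
\cite{Antieau} and Lawson \cite{Lawson}. Emming \cite[theorem 8.1]{Emming} has
recovered the $2$-complete case of theorem~\ref{thm:Main} for $k=\CC$, and has
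extended it to other weights and other spectra. His proof rests on the
equivalence of Gheorghe-Isaksen-Krause-Ricka \cite{GIKR} between $2$-complete
cellular motivic spectra and a category of modules in filtered spectra. We do
not use these results either.

\begin{IntroRem}
Several ideas below are borrowed. Resolving the motivic sphere by $\MGL$ in
order to study its slices goes back to Voevodsky, and the Adams tower of $\MGL$
is used in this way in \cite[proposition 2.9]{RSO}. The content of
lemma~\ref{lem:Cover} and the idea of varying two filtrations at once come from
\cite{LevineAN}. Proposition~\ref{prop:Real}, with the strategy of reducing it
to the Suslin-Voevodsky theorem, comes from \cite{LevineComp}. We give direct
proofs of both statements. The formula for $\pi_nF_p$ is the form taken, for
even towers, by the known relation between d\'ecalage and the derived couple;
compare \cite[\S9.5]{Lawson}. Our contribution is to compare the slice tower
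with the three-step quotients $J^{s-1}/J^{s+2}$, which reduces the theorem to
the five lemma.
\end{IntroRem}

The main argument comes first, in \S\ref{sec:AN}. It calls on two auxiliary
statements, which are proved afterwards: a reindexing of the spectral sequence
of an even tower in \S\ref{sec:Even}, and the passage from motivic homotopy
groups to those of the Betti realization in \S\ref{sec:Real}.

\section{The Adams-Novikov spectral sequence}\label{sec:AN}

\subsection{Notation and quoted results}
Unless a field is indicated, motivic spectra are taken over $\Qbar\subset\CC$,
and $\one=\mS_{\Qbar}$. We fix an embedding of $\Qbar$ in $k$ and write
$\sE\mapsto\sE_k$ for base change. The motivic and classical Eilenberg-MacLane
spectra are $\MZ$ and $\HZ$.

A motivic spectrum is \emph{$p$-effective} if it lies in the localizing
subcategory generated by the $\Sigma_T^p\Sigma^\infty_TU_+$ with $U$ smooth. The
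$p$-effective cover $f_p$ fits into natural distinguished triangles
\[
f_{p+1}\sE\to f_p\sE\to\s_p\sE\to\Sigma f_{p+1}\sE,\qquad
f_p\sE\to\sE\to\s_{<p}\sE\to\Sigma f_p\sE.
\]
The functors $f_p$, $\s_p$ and $\s_{<p}$ are exact and preserve sums, and
$f_p\Sigma_T\cong\Sigma_Tf_{p-1}$ \cite{VoevSlice}. Beyond these formal
properties, we use the following facts.

\begin{enumerate}
\item[(A)] The cone of the unit $\one\to\MGL$ is $1$-effective
\cite[theorem 3.1]{Spitzweck}.

\item[(B)] (Thom isomorphism.) As a left $\MGL$-module,
$\MGL\wedge\MGL\cong\bigoplus_b\Sigma_T^{|b|}\MGL$. Here $b$ runs over the
monomials in variables $b_1,b_2,\ldots$ with $|b_i|=i$, and $b=1$ corresponds to
the unit. This holds on homotopy groups by \cite[proposition 6.2]{NSO}, and
hence for the spectra, which are cellular
\cite[theorem 6.4, corollary 7.2]{DI}.

\item[(C)] (Voevodsky, Hopkins-Morel, Hoyois, Spitzweck.) The unit induces
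$\s_0\one\cong\MZ$ \cite{VoevZero}. Moreover
$\s_p\MGL\cong\Sigma_T^p\MZ\otimes\MU_{2p}$, compatibly with the map
$\MU_{2p}\to\pi_{2p,p}\MGL=\pi_{2p,p}f_p\MGL$ classifying the formal group law
\cite[theorem 7.12]{Hoyois}, \cite[\S4]{Spitzweck}. In particular,
$\pi_{2p,p}f_p\MGL\to\pi_{2p,p}\s_p\MGL$ is surjective.

\item[(D)] Betti realization $\RB:\SH(\Qbar)\to\SH$ is an exact symmetric
monoidal functor that preserves sums. It takes $T$ to $S^2$, and the ring
spectra $\MGL$ and $\MZ$ to $\MU$ and $\HZ$ \cite{PPR}, \cite[\S5]{LevineComp}.

\item[(E)] Base change to $k$ commutes with the slice tower and takes $\MZ$ to
$\MZ$. Indeed, it preserves the $p$-effective objects and, by continuity, their
right orthogonal; see \cite[\S4 and lemma A.7]{Hoyois}.

\item[(F)] (Suslin-Voevodsky.) For $\sE=\Sigma_T^p\MZ/N$ with $p\ge0$ and
$N\ge1$, the maps
\begin{equation}\label{eqn:TwoMaps}
\pi_{*,0}(\sE_k)\longleftarrow\pi_{*,0}\sE\longrightarrow\pi_*\RB\sE
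\end{equation}
are isomorphisms. For the second map see \cite{SV} and
\cite[corollary 5.12]{LevineComp}. For the first, $H^*(K,\ZZ/N(p))$ is naturally
$\mu_N(K)^{\otimes p}$, placed in degree zero, for every algebraically closed
field $K$ of characteristic zero \cite[theorem 10.2]{MVW}.
\end{enumerate}

\subsection{The canonical resolution}
Let $I$ be the fiber of $\one\to\MGL$. For $s\ge0$ put $I^s=I^{\wedge s}$ and
$K^s=\MGL\wedge I^s$; for $s<0$ put $I^s=\one$ and $K^s=0$. We have
distinguished triangles
\[
I^{s+1}\to I^s\to K^s\to\Sigma I^{s+1}\qquad(s\in\ZZ),
\]
and $I^s$ is $s$-effective by (A). By (B), $\MGL\wedge\Sigma I$ is the sum of
the $\Sigma_T^{|b|}\MGL$ with $b\ne1$. Induction on $s$ gives
\begin{equation}\label{eqn:Split}
K^s\cong\bigoplus_\lambda\Sigma^{-s}\Sigma_T^{d_\lambda}\MGL,
\end{equation}
where $d_\lambda\ge0$ and each value of $d_\lambda$ occurs finitely often.

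Put $J^s=\RB I^s$ and $G^s=\RB K^s$. By (D), the triangles
\begin{equation}\label{eqn:Tower}
J^{s+1}\xrightarrow{i}J^s\xrightarrow{j}G^s\xrightarrow{\del}\Sigma J^{s+1}
\end{equation}
form the canonical $\MU$-resolution of $\mS$. Their spectral sequence, with
$E_1^{s,t}=\pi_{t-s}G^s$, is by definition $E(AN)$ \cite[III.15]{Adams},
\cite[\S2.2]{Ravenel}. By \eqref{eqn:Split} this tower is \emph{even}, meaning
that
\begin{equation}\label{eqn:Even}
\pi_nG^s=0\quad\text{for $n+s$ odd.}
\end{equation}

Choose distinguished triangles
\[
J^{s+2}\xrightarrow{i^3}J^{s-1}\xrightarrow{j'}J^{s-1}/J^{s+2}
\xrightarrow{\del'}\Sigma J^{s+2}.
\]
The \emph{reduced couple} of the tower consists of the groups and maps
\begin{equation}\label{eqn:Reduced}
\pi_nJ^{s+1}\xrightarrow{i^2}\pi_nJ^{s-1}\xrightarrow{j'}
\pi_n(J^{s-1}/J^{s+2})\xrightarrow{\del'}\pi_{n-1}J^{s+2},
\qquad n+s\text{ even}.
\end{equation}
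Proposition~\ref{prop:Even} shows, using only \eqref{eqn:Even}, that this is an
exact couple and that its $r$th page is $(E_{2r+1}(AN),d_{2r+1})$.

\subsection{The comparison}
Set
\[
F_p=\RB f_p\one,\qquad X_p^s=\RB f_pI^s.
\]
The maps $I^s\to\one$ and $f_p\to\id$ give maps
\[
F_p\xleftarrow{\ u\ }X_p^s\xrightarrow{\ v\ }J^s,
\]
which commute with the transition maps in $p$ and in $s$.

\begin{lem}\label{lem:Cover}
The map $\pi_m\RB f_pK^s\to\pi_mG^s$ is an isomorphism for $m\ge2p-s$, and its
source is zero for $m<2p-s$.
\end{lem}

\begin{proof}
By \eqref{eqn:Split} it is enough to show that $\RB f_p\MGL\to\MU$ is a
$(2p-1)$-connected cover. This is clear for $p\le0$, since $\MGL$ is
$0$-effective. Assume it for some $p\ge0$ and consider the triangle
\[
\RB f_{p+1}\MGL\to\RB f_p\MGL\xrightarrow{\rho}
\RB\s_p\MGL\cong\Sigma^{2p}\HZ\otimes\MU_{2p}.
\]
The unit of $\MZ$ realizes to that of $\HZ$, so every element of
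$\pi_{2p}\RB\s_p\MGL$ comes from $\pi_{2p,p}\s_p\MGL$. By (C) it comes from
$\pi_{2p,p}f_p\MGL$. Thus $\pi_{2p}(\rho)$ is surjective. Its source and target
are both isomorphic to the finitely generated group $\MU_{2p}$, so it is
bijective. Passing from $\RB f_p\MGL$ to $\RB f_{p+1}\MGL$ therefore kills
$\pi_{2p}$ and changes no other homotopy group. As $\pi_{2p+1}\MU=0$, this is
the assertion for $p+1$.
\end{proof}

\begin{lem}\label{lem:Gap}
Each of the maps $u:\pi_mX_p^s\to\pi_mF_p$ and $v:\pi_mX_p^s\to\pi_mJ^s$ is
surjective for $m+s=2p$, bijective for $m+s=2p-1$, and injective for $m+s=2p-2$.
\end{lem}

\begin{proof}
We must show that the cones of $u$ and $v$ have no homotopy in degrees $2p-s$
and $2p-s-1$.

The cone of $u$ is a finite extension of the spectra $\RB f_pK^a$ with
$0\le a<s$; it is zero if $s\le0$. By lemma~\ref{lem:Cover}, its homotopy lies
in degrees $\ge2p-s+1$.

The cone of $v$ is $\RB\s_{<p}I^s$. Since $\s_{<p}I^a=0$ for $a\ge p$, this is a
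finite extension of the spectra $\RB\s_{<p}K^a$ with $s\le a<p$; it is zero if
$s\ge p$. By lemma~\ref{lem:Cover}, $\pi_m\RB\s_{<p}K^a$ is zero for $m\ge2p-a$.
For $m=2p-a-1$ it is $\pi_mG^a$, which is zero by \eqref{eqn:Even}. So the
homotopy of the cone of $v$ lies in degrees $\le2p-s-2$.
\end{proof}

\begin{prop}\label{prop:Couple}
The homotopy exact couple of the tower $F_\bullet$ is isomorphic to the reduced
couple \eqref{eqn:Reduced}, by isomorphisms
\[
\pi_nF_p\cong\pi_nJ^{s-1},\qquad
\pi_n\RB\s_p\one\cong\pi_n(J^{s-1}/J^{s+2}),\qquad s=2p-n.
\]
\end{prop}

\begin{proof}
Lemma~\ref{lem:Gap} gives isomorphisms
\[
\delta_{p,n}:\ \pi_nF_p\xleftarrow[\sim]{\ u\ }\pi_nX_p^{s-1}
\xrightarrow[\sim]{\ v\ }\pi_nJ^{s-1}.
\]
They carry $\pi_nF_{p+1}\to\pi_nF_p$ to $i^2$, because $u$ and $v$ commute with
the transition map $X_{p+1}^{s+1}\to X_p^{s-1}$.

Let $C$ be a cone of $X_{p+1}^{s+2}\to X_p^{s-1}$, and complete $u$ and $v$ to
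maps of distinguished triangles
\[
\xymatrix{
F_{p+1}\ar[r]&F_p\ar[r]&\RB\s_p\one\ar[r]&\Sigma F_{p+1}\\
X_{p+1}^{s+2}\ar[r]\ar[u]^u\ar[d]_v&X_p^{s-1}\ar[r]\ar[u]^u\ar[d]_v&
C\ar[r]\ar@{-->}[u]\ar@{-->}[d]&
\Sigma X_{p+1}^{s+2}\ar[u]_{\Sigma u}\ar[d]^{\Sigma v}\\
J^{s+2}\ar[r]&J^{s-1}\ar[r]^-{j'}&J^{s-1}/J^{s+2}\ar[r]^-{\del'}&\Sigma J^{s+2}.
}
\]
The middle row gives the exact sequence
\[
\pi_nX_{p+1}^{s+2}\to\pi_nX_p^{s-1}\to\pi_nC\to
\pi_{n-1}X_{p+1}^{s+2}\to\pi_{n-1}X_p^{s-1}.
\]
By lemma~\ref{lem:Gap}, both $u$ and $v$ are surjective on the first term,
bijective on the second and fourth, and injective on the fifth. By the five
lemma, both dashed arrows are isomorphisms on $\pi_n$. This gives the second
isomorphism of the statement. On $\pi_n$, the second and fourth columns of the
diagram are $\delta_{p,n}$ and $\delta_{p+1,n-1}$. The commutativity of the
diagram is therefore exactly the required compatibility with $j'$ and $\del'$.
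\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Main}]
By (D) and (E), base change and realization give maps of exact couples
\[
\pi_{*,0}(f_\bullet\mS_k)\longleftarrow\pi_{*,0}(f_\bullet\one)
\longrightarrow\pi_*F_\bullet.
\]
These are isomorphisms on $E_1$-terms by proposition~\ref{prop:Real}, and hence
on all pages. So $E(AH)$ is the spectral sequence of $F_\bullet$. By
proposition~\ref{prop:Couple}, this is the spectral sequence of the reduced
couple. By proposition~\ref{prop:Even}, the $r$th page of the latter is
$(E_{2r+1}(AN),d_{2r+1})$. At each of the three steps, the isomorphisms of the
later pages are induced by that of the first page. Finally, the term
$E_1^{p,q}(AH)$ has $n=-p-q$, so it corresponds to $s=2p-n=3p+q$ and $t=n+s=2p$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Local}]
Quillen's ring map $\MU_{(\ell)}\to\BP$ induces a map of canonical resolutions,
and thus a map $E(AN)\otimes\ZZ_{(\ell)}\to E(AN)_\ell$. It is classical that
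this is an isomorphism on $E_2$-terms \cite[chapter 4]{Ravenel}, hence on all
later pages. Compose it with $\gamma_r\otimes\ZZ_{(\ell)}$.
\end{proof}

\begin{rem}
The comparison also respects the abutments. The maps $\delta_{p,n}$ commute with
the maps to $\pi_n\mS$. So the image of $\pi_nF_p$ in $\pi_n\mS$ is that of
$\pi_nJ^{2p-n-1}$, which by \eqref{eqn:Even} is that of $\pi_nJ^{2p-n}$. Since
$J^1$ is $0$-connected, $J^s$ is $(s-1)$-connected, and $\pi_nF_p=0$ for $p>n$.
Thus the spectral sequence of $F_\bullet$ converges strongly. The strong
convergence of $E(AH)$ is \cite[theorem 4]{LevineConv}, which we have not used
above. Given that result, base change and realization yield a filtered
isomorphism $\pi_{n,0}\mS_k\cong\pi_n\mS$. By the first formula in
\eqref{eqn:Theta} below, it induces $\gamma_\infty$.
\end{rem}

\section{Even towers}\label{sec:Even}

In this section \eqref{eqn:Tower} may be any tower of spectra satisfying
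\eqref{eqn:Even}. The pages of its spectral sequence are the subquotients
$E_r=Z_r/B_r$ of $E_1$, where
\[
Z_r=\del^{-1}(\im i^{r-1}),\qquad B_r=j(\ker i^{r-1}),\qquad
d_r[x]=[jy]\ \text{ if }\del x=i^{r-1}y.
\]
We write $E'_r=Z'_r/B'_r$ and $d'_r$ for the same constructions applied to the
maps $(i^2,j',\del')$ of \eqref{eqn:Reduced}. Evenness implies that $d_{2r}=0$,
so that $E_{2r}=E_{2r+1}$. It also implies that
\begin{equation}\label{eqn:Parity}
i:\pi_mJ^a\to\pi_mJ^{a-1}\text{ is }
\begin{cases}
\text{surjective}&\text{for $m+a$ even,}\\
\text{injective}&\text{for $m+a$ odd.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:Even}
The reduced couple is exact. For $n+s$ even there are isomorphisms
$\theta:\pi_n(J^{s-1}/J^{s+2})\to E_2^{s,n+s}$, and these induce isomorphisms
$(E'_r,d'_r)\cong(E_{2r+1},d_{2r+1})$ for all $r\ge1$.
\end{prop}

\begin{proof}
In \eqref{eqn:Reduced} we have $\ker\del'=\im j'$. By \eqref{eqn:Parity} we also
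have $\ker j'=\im i^3=\im i^2$ and $\im\del'=\ker i^3=\ker i^2$. This proves
exactness.

Choose a triangle
$J^{s+2}\xrightarrow{i^2}J^s\xrightarrow{j''}Q\xrightarrow{\del''}\Sigma J^{s+2}$.
The octahedral axiom for $J^{s+2}\to J^{s+1}\to J^s$ and for
$J^{s+2}\to J^s\to J^{s-1}$ gives distinguished triangles and identities
\begin{align*}
&G^{s+1}\to Q\xrightarrow{\alpha}G^s\xrightarrow{j\del}\Sigma G^{s+1},
&\alpha j''&=j,&\del\alpha&=i\del'',\\
&Q\xrightarrow{\beta}J^{s-1}/J^{s+2}\to G^{s-1}\xrightarrow{j''\del}\Sigma Q,
&\beta j''&=j'i,&\del'\beta&=\del''.
\end{align*}
Apply $\pi_n$, and note that $\pi_nG^{s\pm1}=0$. The map $\alpha$ becomes
injective, with image $\ker d_1=Z_2$. The map $\beta$ becomes surjective, with
kernel $j''\del(\pi_{n+1}G^{s-1})$, and $\alpha$ carries this kernel onto
$\im d_1=B_2$. Hence $\theta=\alpha\beta^{-1}$ is a well-defined isomorphism onto
$Z_2/B_2$. The four identities give
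\begin{equation}\label{eqn:Theta}
\theta(j'iy)=[jy]\quad(y\in\pi_nJ^s),\qquad
\del\theta x=i\del'x\quad(x\in\pi_n(J^{s-1}/J^{s+2})).
\end{equation}
By \eqref{eqn:Parity}, the map $i$ is surjective in the first formula and
injective in the second. Therefore
\[
\theta B'_r=\theta j'(\ker i^{2r-2})=B_{2r}/B_2,\qquad
\theta Z'_r=\theta\bigl((\del')^{-1}\im i^{2r-2}\bigr)=Z_{2r}/B_2,
\]
and $\theta$ induces $E'_r\cong E_{2r}=E_{2r+1}$.

Let $x\in Z'_r$. By \eqref{eqn:Parity} we may write $\del'x=i^{2r-2}(iy)$ with
$y\in\pi_{n-1}J^{s+2r+1}$. Then $d'_r[x]=[j'iy]$ and $\del\theta x=i^{2r}y$, so
$\theta d'_r[x]=[jy]=d_{2r+1}[\theta x]$.
\end{proof}

\section{Slices and realization}\label{sec:Real}

It remains to prove the following statement, for which compare
\cite[proposition 6.4, theorem 8.3]{LevineComp}.

\begin{prop}\label{prop:Real}
Both maps \eqref{eqn:TwoMaps} are isomorphisms for $\sE=\s_p\one$, $p\in\ZZ$.
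\end{prop}

\begin{proof}
The spectra $\sE$ for which both maps are isomorphisms form a thick subcategory
$\sT$ of $\SH(\Qbar)$. It contains $\s_0\one=\MZ$, for which all three graded
groups are $\ZZ$, generated by the unit. The negative slices are zero. So let
$p>0$ and put $M=\Sigma_T^p\MZ$. Since $I^{p+1}$ is $(p+1)$-effective, we have a
finite tower
\[
0=\s_pI^{p+1}\to\s_pI^p\to\ldots\to\s_pI^0=\s_p\one.
\]
By \eqref{eqn:Split} and (C), its layers are
$\s_pK^s\cong A^s\otimes\Sigma^{-s}M$, with $A^s$ free abelian of finite rank.
By (F), it follows that $\s_p\one\wedge\one/N$ lies in $\sT$ for every $N\ge1$.
It suffices to find an $N$ that kills the identity of $\s_p\one$, for then
$\s_p\one$ is a summand of $\s_p\one\wedge\one/N$.

We have $[M,M]=[\s_0\one,\s_0\one]=[\one,\MZ]=\ZZ$. The connecting maps between
consecutive layers are thus integer matrices, and they make $A^*$ a complex.
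Given a homological functor $h$, write $h_t=h\circ\Sigma^{-t}$. The tower gives
a spectral sequence with finitely many columns,
\[
E_2^{s,t}=H^s\bigl(A^*\otimes h_t(M)\bigr)\Longrightarrow h_{t-s}(\s_p\one).
\]

First take $h=\pi_0\RB$. Only the row $t=2p$ is nonzero, so by
propositions~\ref{prop:Couple} and~\ref{prop:Even}
\[
H^s(A^*)\cong\pi_{2p-s}\RB\s_p\one\cong E_2^{s,2p}(AN).
\]
These groups are torsion. Indeed, the unit of $\MU$ is rationally split
injective, so $i:J^{s+1}\to J^s$ is rationally zero for $s\ge0$. Hence
$E_1(AN)\otimes\QQ$ is a resolution of $\pi_*\mS\otimes\QQ$, which vanishes in
degree $2p>0$.

Now take $h=[\s_p\one,-]\otimes\QQ$. Since $A^*\otimes\QQ$ is acyclic, the
$E_2$-term vanishes. Thus $[\s_p\one,\s_p\one]\otimes\QQ=0$, and the identity of
$\s_p\one$ has finite order.
\end{proof}

\end{document}
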